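\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Dt}{\partial_t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\Large Uniqueness and contraction for doubly nonlinear parabolic
inclusions with two arbitrary monotone graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inclusion $\alpha(\Dt u)-\Delta u+\beta(u)\ni f$ is studied in any space
dimension, for maximal monotone graphs $\alpha$ and $\beta$ which may both be
multivalued and of arbitrary growth. We prove that its solutions are unique and
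order preserving in the class defined by the energy-dissipation inequality, and
that the flow is a contraction in a capacitary norm. Viscous, irreversible and
rate-independent evolutions with obstacles are all covered, and so are
semiconvex potentials when $\alpha$ is strongly monotone. We also show that the
implicit Euler scheme converges with the sharp order $1/2$.
\end{abstract}

\section{Introduction}

We investigate the uniqueness of solutions of the doubly nonlinear problem
\begin{equation}\label{eq}
\begin{cases}
\alpha(\Dt u)+Au+\beta(u)-\lambda u\ni f\quad\text{in }Q:=(0,T)\times\Omega,\\
u\big|_{t=0}=u_0 .
\end{cases}
\end{equation}
The set $\Omega\subset\R^N$ is open and bounded, the unknown $u$ is scalar, $f$
is a given load and $\lambda\ge0$. The operator $A$ is, for instance, $-\Delta$
with Dirichlet conditions or $1-\Delta$ with Neumann conditions. Finally,
$\alpha=\partial\psi$ and $\beta=\partial\varphi$ are maximal monotone graphs in
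$\R\times\R$ with $0\in\alpha(0)$.

Problem \eqref{eq} is the standard evolution law for an internal variable whose
value and rate are both constrained. In Fr\'emond's models of irreversible phase
change, damage and adhesion (see \cite{Fr,BFL,BBR}), one takes, up to the
orientation,
\begin{equation}\label{irr}
\alpha(r)=r+\partial I_{[0,\infty)}(r),\qquad \beta=\partial I_{[0,1]},
\end{equation}
where $I_K$ is the indicator function of $K$. The choice
$\alpha(r)=|r|^{p-2}r$ gives a generalized Allen--Cahn equation (see
\cite{Ak}), and $\alpha=\operatorname{Sign}$ gives a rate-independent system
with dry friction (see \cite{MR}).

The existence theory goes back to Barbu \cite{Ba}, Arai \cite{Ar}, Colli and
Visintin \cite{CV} and Colli \cite{Co}; we refer to \cite{MRS,PRS} for its
present state. Much less is known about uniqueness. Testing the difference of
two equations by $u-v$ uses the monotonicity of $\beta$ and loses that of
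$\alpha$, while testing by $\Dt(u-v)$ does the opposite. Accordingly, the
uniqueness theorem of \cite{CV} asks one of the two operators to be linear and
self-adjoint, and the attractors in \cite{Se,Ak} are built for multivalued
semiflows.

The closest earlier results get around this obstruction by means of regularity.
Schimperna, Segatti and Stefanelli \cite{SSS} and Schimperna and Segatti
\cite{SS} prove uniqueness for locally Lipschitz $\beta$ among solutions which
stay away from its singularities; see also \cite{EZ,LSS}, and \cite{AK} for the
irreversible equation with $\beta=0$. The pointwise maximum principle gives
accretivity in $L^\infty$ for bounded data \cite{BH} and comparison theorems for
viscosity solutions \cite{CD}. For variational solutions, Melchionna \cite{Me}
shows that ordered data admit \emph{some} ordered pair of solutions. In the
rate-independent case, the uniqueness theorem of Mielke and Theil \cite{MT}
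requires a smooth uniformly convex energy (see also \cite{MR,RSS}), which rules
out an obstacle. As far as we know, uniqueness in the classes where solutions
are known to exist has remained open for general graphs, even for \eqref{irr}
with $f\in L^2(Q)$.

Our purpose is to settle this question. We prove uniqueness for all $\alpha$ and
$\beta$ if $\lambda=0$, and for all $\beta$ and $\lambda$ if $\alpha$ is
strongly monotone. Some condition on $\alpha$ is needed when $\lambda>0$, see
Remark \ref{Rem.sharp}. The solutions are only asked to satisfy an
energy-dissipation inequality. They may be unbounded, and no selections of
$\alpha(\Dt u)$ or $\beta(u)$ are assumed to exist.

The idea is to estimate, in place of the difference $w=u-v$ of two solutions,
its \emph{running maximum} $m(t,x)=\sup_{s\le t}w^+(s,x)$. Let $\lambda=0$ and
$A=-\Delta$, and let us argue formally. Where $m$ grows, we have both $w=m>0$
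and $\Dt w>0$. Hence the two nonlinear terms have the right sign
\emph{simultaneously}, and $\Delta w\ge0$ there. Since $\Delta m=\Delta w$ on
$\{m=w\}$, one expects that
$\frac d{dt}\int|\nabla m|^2=-2\int\Dt m\,\Delta m\le0$, that is,
\begin{equation}\label{formal}
\Big\|\sup_{t\le T}\,(u(t)-v(t))^+\Big\|_{H^1_0}\le\|(u_0-v_0)^+\|_{H^1_0}.
\end{equation}
Running maxima are familiar from sup-norm estimates for hysteresis operators
(see \cite{Kr}), but we have not met an energy estimate like \eqref{formal}. The
computation above needs far more regularity than is available, and we replace it
by an inequality for one finite time step. That inequality uses only convexity
and the Kato inequality in its quadratic form version.

In Section \ref{s2} we define weak solutions and check that they include the
usual ones. In Section \ref{s3} we state the one-step inequality and deduce from
it uniqueness, comparison and contraction. Section \ref{s4} contains the proof
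of this inequality and a discussion of the hypotheses. Section \ref{s5} deals
with the implicit Euler scheme. There we obtain the error estimate and, as a
by-product, the existence of weak solutions.

\section{Weak solutions and their basic properties}\label{s2}

We begin by fixing the functional setting.

\smallskip\noindent\textbf{Notation and standing assumptions.}
Let $H=L^2(\Omega)$ and let $V$ be a separable Hilbert space, densely and
continuously embedded in $H$, with scalar product $a(\cdot,\cdot)$ and norm
$\|\cdot\|$. We write $\|u\|_H\le C_0\|u\|$ and define $A:V\to V'$ by
$\la Au,v\ra=a(u,v)$. We assume that
\begin{equation}\label{kato}
u^+\in V\quad\text{and}\quad a(u^+,u^-)\le0\qquad\text{for all }u\in V .
\end{equation}
This is the Beurling--Deny form of the Kato inequality (see \cite{Si}). It holds
for coercive symmetric operators in divergence form with bounded measurable
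coefficients, under Dirichlet, Neumann, Robin or mixed conditions, and for the
Dirichlet fractional Laplacians. By \eqref{kato}, $a(y,z)\le0$ whenever
$y,z\ge0$ and $yz=0$. Moreover, $\|\,|u|\,\|\le\|u\|$, and the parallelogram law
then gives
\begin{equation}\label{submod}
\|u\vee v\|^2+\|u\wedge v\|^2\le\|u\|^2+\|v\|^2,
\end{equation}
where $\vee$ and $\wedge$ denote the pointwise maximum and minimum.

The potentials $\varphi,\psi:\Omega\times\R\to[0,\infty]$ may depend on $x$,
which we usually omit. They are jointly measurable, convex and lower
semicontinuous in the second variable, and $\psi(x,0)=0$. For $x$-independent
graphs, the sign of $\varphi$ is only a normalization, since a constant can be
moved from $\beta$ to $f$. The functionals
\[
E(u):=\frac12\|u\|^2+\int_\Omega\varphi(u)\,dx,\qquad
\Psi(z):=\int_\Omega\psi(z)\,dx
\]
are convex and weakly lower semicontinuous on $V$. We write
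$D(E)=\{E<\infty\}$ and consider three cases:
\begin{itemize}
\item[(A)] $\lambda=0$ and $f\in W^{1,1}(0,T;V')$;
\item[(B)] $\lambda=0$ and $f\in L^{p'}(Q)$, where $1<p<\infty$ and
$p'=p/(p-1)$;
\item[(C)] $\lambda\ge0$, $f\in L^2(Q)$ and $\psi(x,r)-\frac\sigma2r^2$ is convex
in $r$ for some $\sigma>0$.
\end{itemize}
We put $p=2$ in case (C), and $\sigma=0$ in cases (A) and (B). The space $Z$ of
increments and the space $X$ of loads are $Z=V$, $X=V'$ in case (A), and
$Z=V\cap L^p(\Omega)$, $X=L^{p'}(\Omega)$ otherwise. Their pairing is denoted by
$\la\cdot,\cdot\ra$.

For $u\in D(E)$ and $F\in X$, we introduce the \emph{slope}
\begin{equation}\label{slope}
S(u,F):=\sup_{s>0,\ z\in Z}\Big\{\frac{E(u)-E(u+sz)}s+\la F,z\ra-\Psi(z)\Big\}
\in[0,\infty].
\end{equation}
By convexity, the expression in braces is nonincreasing in $s$. The
\emph{dissipation} of a curve $u$ is
\[
\mathcal D(u;t):=\sup\Big\{\sum_i(t_i-t_{i-1})\,
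\Psi\Big(\frac{u(t_i)-u(t_{i-1})}{t_i-t_{i-1}}\Big):\
0\le t_0<\dots<t_n\le t\Big\}.
\]
By the Jensen inequality, $\mathcal D(u;t)\le\int_0^t\Psi(\Dt u)\,ds$ if
$u\in W^{1,1}(0,T;L^1)$. Finally, with $F:=f+\lambda u$, the \emph{work} is
\[
\mathcal W(u;t):=
\begin{cases}
\la f(t),u(t)\ra-\la f(0),u(0)\ra-\int_0^t\la f',u\ra\,ds&\text{in case (A)},\\[1mm]
\int_0^t\la F,\Dt u\ra\,ds&\text{in cases (B), (C)}.
\end{cases}
\]
The following definition is a version of De Giorgi's energy-dissipation
principle (see \cite{AGS,MRS,PRS}).

\begin{defin}\label{Def.sol}
Let $u_0\in D(E)$. A function $u:[0,T]\to D(E)$ with $u(0)=u_0$ is a
\emph{weak solution} of \eqref{eq} if it is weakly continuous in $V$, if
$u-u_0\in W^{1,p}(0,T;L^p)$ in cases (B) and (C), and if, for all $t\in[0,T]$,
\begin{equation}\label{edi}
E(u(t))+\mathcal D(u;t)+\int_0^tS(u(s),F(s))\,ds\le E(u_0)+\mathcal W(u;t).
\end{equation}
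\end{defin}

The integrand in \eqref{edi} is measurable by Lemma \ref{Lem.lsc} below. Since
$\mathcal W(u;t)\to0$ as $t\to0$, we have $\limsup_{t\to0}E(u(t))\le E(u_0)$.
Both terms of $E$ are weakly lower semicontinuous, so that
\begin{equation}\label{zero}
E(u(t))\to E(u_0)\quad\text{and}\quad\|u(t)-u_0\|\to0\qquad\text{as }t\to0.
\end{equation}

\begin{prop}\label{Prop.class}
Let $u(0)=u_0\in D(E)$. Then $u$ is a weak solution in each of the following
situations.
\begin{itemize}
\item[(i)] (Strong solutions.) Case (B) or (C) holds,
$u-u_0\in W^{1,p}(0,T;L^p)$, and there are $\xi,\eta\in L^{p'}(Q)$ with
$\xi\in\alpha(\Dt u)$ and $\eta\in\beta(u)$ a.e.\ in $Q$ such that, for a.e.\ $t$,
$u(t)\in V$ and $a(u,z)=\la F-\xi-\eta,z\ra$ for all $z\in Z$.
\item[(ii)] (Energetic solutions, see \cite{MT,MR}.) Case (A) holds,
$\psi(x,\cdot)$ is positively homogeneous of degree one, $u:[0,T]\to V$ is
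bounded and measurable, and, for all $t\in[0,T]$ and $z\in V$,
\begin{gather*}
E(u(t))\le E(u(t)+z)-\la f(t),z\ra+\Psi(z),\\
E(u(t))+\mathcal D(u;t)=E(u_0)+\mathcal W(u;t).
\end{gather*}
\end{itemize}
\end{prop}

The proof, and most of what follows, uses the \emph{defect} of a step of length
$\tau>0$ from $u\in D(E)$ to $y\in u+Z$:
\begin{equation}\label{defect}
j_\tau(u,y;F):=E(y)-E(u)-\la F,y-u\ra+\tau\Psi\Big(\frac{y-u}\tau\Big)
+\tau S(u,F).
\end{equation}
Take $z=(y-u)/\tau$ and $s=\theta\tau$ in \eqref{slope}, use
\begin{equation}\label{uconv}
E((1-\theta)u+\theta y)\le(1-\theta)E(u)+\theta E(y)
-\tfrac12\theta(1-\theta)\|y-u\|^2,
\end{equation}
and let $\theta\to0$. This shows that
\begin{equation}\label{jpos}
j_\tau(u,y;F)\ge\tfrac12\|y-u\|^2\ge0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{Prop.class}]
(i) We use the standard chain rule (see \cite{Br,Co}): if $G$ is proper, convex
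and lower semicontinuous on a reflexive space $Y$, $y\in W^{1,p}(0,T;Y)$,
$\zeta\in L^{p'}(0,T;Y')$ and $\zeta\in\partial G(y)$ a.e., then $G(y)$ is
absolutely continuous on $[0,T]$, with derivative $\la\zeta,y'\ra$. It applies to
$Y=L^p$, $G=E(u_0+\cdot)$ (extended by $+\infty$ outside $Z$), $y=u-u_0$ and
$\zeta=F-\xi$, and gives
\[
E(u(t))+\int_0^t\la\xi,\Dt u\ra\,ds=E(u_0)+\mathcal W(u;t).
\]
In particular, $u$ is bounded, hence weakly continuous, in $V$. Furthermore,
\[
S(u,F)\le\sup_{z\in Z}\{\la\xi,z\ra-\Psi(z)\}\le\la\xi,\Dt u\ra-\Psi(\Dt u)
\]
for a.e.\ $t$, and \eqref{edi} follows.

(ii) The first condition means that $S(u(t),f(t))=0$, so \eqref{edi} holds. By
\eqref{jpos} and the energy balance,
$\frac12\|u(t)-u(s)\|^2\le\int_s^t\la f'(r),u(t)-u(r)\ra\,dr$ for $s<t$. Thus $u$
is continuous in $V$.
\end{proof}

We close the section with the semicontinuity of the slope. Since neither $E$ nor
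$\Psi$ is continuous, the test directions in \eqref{slope} have to be truncated,
as is done for the recovery sequences of damage theory \cite{TM}.

\begin{lemma}\label{Lem.lsc}
Let $u_n,u\in D(E)$, let $u_n$ be bounded in $V$, and let $u_n\to u$ in $H$ and
$F_n\to F$ in $X$. Then $S(u,F)\le\liminf_n S(u_n,F_n)$.
\end{lemma}

\begin{proof}
We may suppose that the lower limit is a limit and that $u_n\to u$ a.e. Fix
$s>0$ and $z\in Z$ such that $\Psi(z)<\infty$ and $y:=u+b\in D(E)$, where
$b:=sz$. Set
\[
e_n:=u_n-u,\qquad \pi_n:=(e_n\wedge b^+)\vee(-b^-),\qquad \rho_n:=e_n-\pi_n,
\]
and $z_n:=(b-\pi_n)/s$, $y_n:=u_n+sz_n=y+\rho_n$. The functions $e_n$, $\pi_n$
and $\rho_n^\pm$ are bounded in $V$ and tend to zero in $H$, hence weakly in $V$.
Pointwise, $z_n$ lies between $0$ and $z$. Therefore $z_n\in Z$,
$\Psi(z_n)\le\Psi(z)$ and $\la F_n,z_n\ra\to\la F,z\ra$.

Next, $y_n$ lies between $u_n$ and $y$, so
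$\varphi(u_n)-\varphi(y_n)\ge-\varphi(y)$. Where $b=0$, we have $y_n=u_n$ and
$y=u$. Where $b\ne0$, we have $y_n=(1-\theta_n)u_n+\theta_ny$ with
$\theta_n\to1$, and
$\varphi(u_n)-\varphi(y_n)\ge\theta_n(\varphi(u_n)-\varphi(y))$. The lower
semicontinuity of $\varphi$ and the Fatou lemma give
\[
\liminf_n\int_\Omega(\varphi(u_n)-\varphi(y_n))\,dx
\ge\int_\Omega(\varphi(u)-\varphi(y))\,dx .
\]
For the quadratic part, we have
\[
\|u_n\|^2-\|y_n\|^2=\|u\|^2-\|y\|^2+\|\pi_n\|^2+2a(\rho_n,\pi_n)+o(1).
\]
The nonnegative functions $b^+-\pi_n$ and $b^-+\pi_n$ vanish where $\rho_n>0$ and
where $\rho_n<0$, respectively. So \eqref{kato} yields
$a(\rho_n,\pi_n)\ge a(\rho_n^+,b^+)+a(\rho_n^-,b^-)\to0$. Altogether,
$\liminf_n(E(u_n)-E(y_n))\ge E(u)-E(y)$. It remains to use the pair $(s,z_n)$ in
the definition of $S(u_n,F_n)$ and to take the supremum over $(s,z)$.
\end{proof}

\section{Uniqueness, comparison and contraction}\label{s3}

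In this section we derive our main theorem from the following discrete
counterpart of \eqref{formal}, whose proof is postponed to Section \ref{s4}.

\begin{prop}[One-step inequality]\label{Prop.key}
Let $u,v\in D(E)$, $u'\in u+Z$, $v'\in v+Z$, $F,G\in X$ and $\tau>0$. Let
$m\in V$ satisfy $m\ge(u-v)^+$, and put $m':=m\vee(u'-v')$ and $d:=m'-m$. Then
$d\in Z$,
\begin{equation}\label{dbound}
0\le d\le\big((u'-u)-(v'-v)\big)^+,
\end{equation}
and
\begin{equation}\label{key}
\|m'\|^2+\frac\sigma\tau\|d\|_H^2\le\|m\|^2+2\la F-G,d\ra
+4j_\tau(u,u';F)+4j_\tau(v,v';G).
\end{equation}
\end{prop}

\begin{theorem}\label{Th.main}
Let $u$ and $v$ be weak solutions of \eqref{eq} with data $(u_0,f)$ and
$(v_0,g)$, both in the same case (A), (B) or (C). Let $\mu\in V$ satisfy
$\mu\ge(u_0-v_0)^+$. Then there is $m\in V$ such that
\begin{equation}\label{major}
(u(t)-v(t))^+\le m\quad\text{a.e.\ in }\Omega,\ \text{ for all }t\in[0,T],
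\end{equation}
and the following estimates hold. In case (A),
\begin{equation}\label{estA}
\|m\|\le\|\mu\|+4\Big(\|e(0)\|_{V'}+\int_0^T\|e'\|_{V'}\,dt\Big)
\end{equation}
for every $e\in W^{1,1}(0,T;V')$ such that $\la f(t)-g(t),z\ra\le\la e(t),z\ra$
for all $t$ and all $z\ge0$. In case (B),
\begin{equation}\label{estB}
\|m\|^2\le\|\mu\|^2+2\int_Q(f-g)^+(\Dt u-\Dt v)^+\,dx\,dt .
\end{equation}
In case (C),
\begin{equation}\label{estC}
\|m\|^2\le \exp\Big(\frac{2\lambda^2C_0^2T}\sigma\Big)
\Big(\|\mu\|^2+\frac2\sigma\|(f-g)^+\|_{L^2(Q)}^2\Big).
\end{equation}
\end{theorem}

\begin{proof}
Put $w=u-v$, $F=f+\lambda u$ and $G=g+\lambda v$. We work on the shifted grids
\[
t_i=\delta+i\tau,\quad i=0,\dots,n,\qquad \tau=\frac T{n+1},\quad 0<\delta<\tau .
\]
For a function $\gamma$ of time, let $\gamma^\tau(t):=\gamma(t_{i-1})$ on
$(t_{i-1},t_i)$. The shift is selected by the classical averaging argument for
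Riemann sums of Lebesgue integrals (compare \cite{DFT}). If
$\gamma\in L^q(0,T;Y)$, where $Y$ is a Banach space and $q<\infty$, then
\[
\frac1\tau\int_0^\tau\!\int_{t_0}^{t_n}\|\gamma^\tau-\gamma\|_Y^q\,dt\,d\delta
=\frac1\tau\int_0^\tau\!\int_0^{T-\tau}\|\gamma(s+r)-\gamma(s)\|_Y^q\,ds\,dr
\to0
\]
as $n\to\infty$, by the continuity of translations. Hence we can choose
$\delta=\delta(n)$ so that $\|\gamma^\tau-\gamma\|_{L^q(t_0,t_n;Y)}\to0$ for
finitely many functions at once. We do this for $S(u,F)$ and $S(v,G)$ in
$L^1(0,T)$ and, in cases (B) and (C), also for $f,g,F,G$ in
$L^{p'}(0,T;L^{p'})$.

\begin{lemma}\label{Lem.def}
On these grids,
\[
\varepsilon_n:=4\sum_{i=1}^n\Big[j_\tau\big(u(t_{i-1}),u(t_i);F(t_{i-1})\big)
+j_\tau\big(v(t_{i-1}),v(t_i);G(t_{i-1})\big)\Big]\to0 .
\]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{work}
\sum_{i=1}^n\la F(t_{i-1}),u(t_i)-u(t_{i-1})\ra=\mathcal W(u;t_n)+o(1).
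\end{equation}
In cases (B) and (C) the sum equals $\int_{t_0}^{t_n}\la F^\tau,\Dt u\ra\,dt$,
and \eqref{work} follows from the choice of the grid. In case (A) it equals
\[
\la f(t_n),u(t_n)\ra-\la f(t_0),u(t_0)\ra
-\sum_{i=1}^n\int_{t_{i-1}}^{t_i}\la f'(t),u(t_i)\ra\,dt,
\]
and we use the weak continuity of $u$ and dominated convergence. By
\eqref{work} and \eqref{edi}, the sum of the defects of $u$ is at most
\begin{multline*}
E(u(t_n))-E(u(t_0))+\mathcal D(u;t_n)+\int_0^{t_n}S(u,F)\,dt
-\mathcal W(u;t_n)+o(1)\\
\le E(u_0)-E(u(t_0))+o(1).
\end{multline*}
This tends to zero by \eqref{zero}. The same is true for $v$, and all the defects
are nonnegative.
\end{proof}

We return to the theorem and define
\[
m_0:=\mu+|w(t_0)-w(0)|,\qquad m_i:=m_{i-1}\vee w(t_i),\qquad d_i:=m_i-m_{i-1}.
\]
Then $m_i\ge w(t_i)^+$ for all $i$, and $\|m_0\|\to\|\mu\|$ by \eqref{zero}.
Summing \eqref{key}, we obtain, for every $k\le n$,
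\begin{equation}\label{summed}
\|m_k\|^2+\frac\sigma\tau\sum_{i=1}^k\|d_i\|_H^2
\le\|m_0\|^2+\varepsilon_n+2\sum_{i=1}^k\la(F-G)(t_{i-1}),d_i\ra .
\end{equation}

In case (A), let $\Lambda$ be the expression in parentheses in \eqref{estA} and
let $M=\max_k\|m_k\|$. As $d_i\ge0$, the last sum in \eqref{summed} is at most
\[
\sum_{i=1}^k\la e(t_{i-1}),d_i\ra=\la e(t_0),m_k-m_0\ra
+\sum_{i=1}^{k-1}\la e(t_i)-e(t_{i-1}),m_k-m_i\ra\le2M\Lambda .
\]
Thus $M^2\le\|m_0\|^2+\varepsilon_n+4M\Lambda$, and so
$M\le(\|m_0\|^2+\varepsilon_n)^{1/2}+4\Lambda$.

In case (B), \eqref{dbound} gives $d_i\le\int_{t_{i-1}}^{t_i}(\Dt w)^+dt$. Hence
the sum is at most
\[
\int_{t_0}^{t_n}\la(f^\tau-g^\tau)^+,(\Dt w)^+\ra\,dt
=\int_Q(f-g)^+(\Dt w)^+\,dx\,dt+o(1).
\]

In case (C), we have $(F-G)(t_{i-1})\le(f-g)^+(t_{i-1})+\lambda m_{i-1}$. The
Young inequality then turns \eqref{summed} into
\[
\|m_k\|^2\le\|m_0\|^2+\varepsilon_n
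+\frac2\sigma\int_{t_0}^{t_n}\|(f^\tau-g^\tau)^+\|_H^2\,dt
+\frac{2\lambda^2C_0^2}\sigma\,\tau\sum_{i=0}^{k-1}\|m_i\|^2,
\]
and the discrete Gronwall lemma applies.

So, in each case, the last function $m_n$ of the $n$th grid satisfies the desired
estimate up to $o(1)$. Let $m\ge0$ be a weak limit point of these functions in
$V$. It satisfies \eqref{estA}, \eqref{estB} or \eqref{estC}. Given
$t\in[0,T]$, choose nodes $t_{i(n)}\to t$. Then $w(t_{i(n)})\le m_n$, and the
weak continuity of $w$ gives $w(t)\le m$. This proves \eqref{major}.
\end{proof}

To express the result as a contraction property, we use a capacitary norm of the
kind known in potential theory (see \cite{AP}):
\[
\|w\|_c:=P(w)+P(-w),\qquad P(w):=\inf\{\|m\|:\ m\in V,\ m\ge w^+\}.
\]
The functional $P$ is sublinear, and $C_0^{-1}\|w\|_H\le\|w\|_c\le\sqrt2\|w\|$.

\begin{coro}[Uniqueness]\label{Cor.uni}
In each of the cases (A), (B) and (C), problem \eqref{eq} has at most one weak
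solution. In particular, strong solutions and energetic solutions are unique. If
$u_0\le v_0$ and $f\le g$, then $u(t)\le v(t)$ for all $t$. If $\lambda=0$ and
$f=g$, then
\[
\|u(t)-v(t)\|_c\le\|u_0-v_0\|_c,\qquad t\in[0,T].
\]
\end{coro}

\begin{proof}
The choice $\mu=0$ (and $e=0$) in Theorem \ref{Th.main} gives comparison, hence
uniqueness. For $\lambda=0$ and $f=g$, minimizing over $\mu$ gives
$P(u(t)-v(t))\le P(u_0-v_0)$, and we may exchange $u$ and $v$.
\end{proof}

\begin{remark}
Apart from $\sigma$ in \eqref{estC}, the constants in Theorem \ref{Th.main} do
not depend on $\alpha$ or $\beta$. Note also that, by Proposition
\ref{Prop.class}(i), case (C) contains all the $\mathcal X_2$-solutions of
\cite{SS}. Thus the branching at $t=0$ which was left possible there does not
occur, and each of these solutions is the regularizing one.
\end{remark}

\section{Estimate of the running maximum: proof of the one-step inequality}
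\label{s4}

We now prove the estimate on which Section \ref{s3} rests. The argument moves the
two end points $u'$ and $v'$ towards each other until their difference is below
$m$. This operation increases neither the potential energy nor the dissipation,
and it lowers the quadratic energy by at least $\frac14(\|m'\|^2-\|m\|^2)$. Since
defects cannot be negative, this gain is bounded by the original defects.

\begin{proof}[Proof of Proposition \ref{Prop.key}]
Write $w=u-v$ and $w'=u'-v'$, so that $d=(w'-m)^+\in V$. The two inequalities
$m\ge0$ and $m\ge w$ give
\begin{equation}\label{two}
0\le d\le(w')^+\qquad\text{and}\qquad0\le d\le(w'-w)^+ .
\end{equation}
The second one is \eqref{dbound}, and it shows that $d\in Z$. In proving
\eqref{key} we may assume that both defects are finite. Define
\[
\tilde u:=u'-\frac d2\in u+Z,\qquad\tilde v:=v'+\frac d2\in v+Z .
\]

We need an elementary fact. Let $\chi:\R\to[0,\infty]$ and $\kappa\ge0$ be such
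that $\chi(r)-\frac\kappa2r^2$ is convex. Then
\begin{equation}\label{elem}
\chi(r-y)+\chi(s+y)\le\chi(r)+\chi(s)-\kappa y^2\qquad
\text{if }\ 0\le2y\le(r-s)^+ .
\end{equation}
Indeed, $r-y$ and $s+y$ lie between $r$ and $s$ and have the same sum, so the
contribution of the convex part does not increase. The quadratic part changes by
$\kappa(y^2-y(r-s))\le-\kappa y^2$.

By the first inequality in \eqref{two}, we can apply \eqref{elem} to $\varphi$
with $r=u'$, $s=v'$ and $y=d/2$. This gives
\begin{equation}\label{gain1}
\int_\Omega(\varphi(\tilde u)+\varphi(\tilde v))\,dx
\le\int_\Omega(\varphi(u')+\varphi(v'))\,dx .
\end{equation}
By the second one, we can apply it to $\psi$ with $r=(u'-u)/\tau$,
$s=(v'-v)/\tau$ and $y=d/(2\tau)$. This gives
\begin{equation}\label{gain2}
\tau\Psi\Big(\frac{\tilde u-u}\tau\Big)+\tau\Psi\Big(\frac{\tilde v-v}\tau\Big)
\le\tau\Psi\Big(\frac{u'-u}\tau\Big)+\tau\Psi\Big(\frac{v'-v}\tau\Big)
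-\frac\sigma{4\tau}\|d\|_H^2 .
\end{equation}
Finally, $\tilde u+\tilde v=u'+v'$ and $\tilde u-\tilde v=w'\wedge m$. By
\eqref{submod}, $\|w'\wedge m\|^2\le\|w'\|^2+\|m\|^2-\|m'\|^2$. Hence the
parallelogram law yields
\begin{equation}\label{gain3}
\tfrac12\|\tilde u\|^2+\tfrac12\|\tilde v\|^2
\le\tfrac12\|u'\|^2+\tfrac12\|v'\|^2-\tfrac14\big(\|m'\|^2-\|m\|^2\big).
\end{equation}
Adding \eqref{gain1}--\eqref{gain3} and recalling \eqref{jpos}, we find
\begin{multline*}
0\le j_\tau(u,\tilde u;F)+j_\tau(v,\tilde v;G)
\le j_\tau(u,u';F)+j_\tau(v,v';G)\\
+\tfrac12\la F-G,d\ra-\frac\sigma{4\tau}\|d\|_H^2
-\tfrac14\big(\|m'\|^2-\|m\|^2\big),
\end{multline*}
which is \eqref{key}.
\end{proof}

\begin{remark}\label{Rem.sharp}
The hypotheses on $\lambda$ cannot simply be dropped, as examples of a well-known
type show (compare \cite{Co,Ak,OSS}). Take $A=1-\Delta$ with Neumann conditions,
$\beta=0$, $u_0=0$, and consider solutions independent of $x$. For $\lambda=2$,
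$f=0$ and the strictly monotone graph $\alpha(r)=r^3$, both $0$ and
$(2t/3)^{3/2}$ solve \eqref{eq}. For $\lambda=1$, $f=1$ and
$\alpha=\operatorname{Sign}$, every smooth nondecreasing function of $t$
vanishing at zero is a solution. In the latter example $\lambda$ is the bottom of
the spectrum of $A$. Every smaller $\lambda$ is covered by cases (A) and (B),
because the form $a(u,v)-\lambda(u,v)_H$ is then coercive and satisfies
\eqref{kato}.
\end{remark}

\begin{remark}
In case (C), the term $-\lambda u$ may be replaced by any Lipschitz function
$\ell(u)$, since $\ell(u)+\lambda u$ is monotone for large $\lambda$ and can be
included in $\beta$. On the other hand, the proof uses in an essential way that
$u$ is scalar and that $A$ is linear and symmetric. We make no claim for systems
or for quasilinear operators.
\end{remark}

\section{Approximation by the implicit Euler scheme and existence of solutions}
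\label{s5}

Proposition \ref{Prop.key} does not require the two pairs of states to come from
exact solutions, so it also yields error bounds. For gradient flows, the control
of the error by energy defects is due to Nochetto, Savar\'e and Verdi
\cite{NSV}. Let case (A) hold and let $T/\tau$ be an integer. We put
$U_\tau^0=u_0$ and define $U_\tau^k$ as the unique minimizer in $V$ of the
coercive, strictly convex functional
\begin{equation}\label{euler}
y\mapsto E(y)-\la f(k\tau),y\ra+\tau\Psi\Big(\frac{y-U_\tau^{k-1}}\tau\Big).
\end{equation}

\begin{theorem}\label{Th.euler}
Let $\lambda=0$, $u_0\in D(E)$, $f\in H^1(0,T;V')$ and
\[
K:=S(u_0,f(0))+\frac12\int_0^T\|f'\|_{V'}^2\,dt<\infty .
\]
Then \eqref{eq} has a weak solution $u\in H^1(0,T;V)$. Moreover, for every $\tau$
there is $m_\tau\in V$ such that
\begin{equation}\label{error}
\max_k|u(k\tau)-U_\tau^k|\le m_\tau\ \text{ a.e.\ in }\Omega,\qquad
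\|m_\tau\|\le10\sqrt{K\tau}.
\end{equation}
\end{theorem}

\begin{proof}
Consider the scheme with a step $h$. Write $U^k=U_h^k$, $f^k=f(kh)$,
$S^k=S(U^k,f^k)$ and $b^k=U^k-U^{k-1}$, and let $\hat U_h$ be the piecewise
affine interpolant. We start with a discrete form of \eqref{edi}.

\begin{lemma}\label{Lem.disc}
For any $U^{k-1}\in D(E)$,
\begin{equation}\label{dedi}
E(U^k)+h\Psi(b^k/h)+hS^k+\tfrac12\|b^k\|^2\le E(U^{k-1})+\la f^k,b^k\ra .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar E=E-\la f^k,\cdot\ra$ and $y=U^k+sz$, with $E(y)$ and $\Psi(z)$ finite.
We compare $U^k$ in \eqref{euler} with $Y=(sU^{k-1}+hy)/(s+h)$. Note that
$(Y-U^{k-1})/h=(b^k+sz)/(s+h)$ is a convex combination of $b^k/h$ and $z$. Using
\eqref{uconv} and the convexity of $\Psi$, and multiplying by $(s+h)/s$, we get
\begin{multline*}
\bar E(U^k)-\bar E(U^{k-1})+h\Psi(b^k/h)
+h\Big[\frac{\bar E(U^k)-\bar E(y)}s-\Psi(z)\Big]\\
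\le-\frac h{2(s+h)}\|y-U^{k-1}\|^2 .
\end{multline*}
The square bracket is nonincreasing in $s$. Letting $s\to0$ and then taking the
supremum over $z$, we obtain \eqref{dedi}.
\end{proof}

By \eqref{jpos}, $j_h(U^{k-1},U^k;f^{k-1})\ge\frac12\|b^k\|^2$. Combined with
\eqref{dedi}, this gives $hS^k+\|b^k\|^2\le hS^{k-1}+\la f^k-f^{k-1},b^k\ra$,
whence
\begin{equation}\label{smon}
S^k+\frac1{2h}\|b^k\|^2\le S^{k-1}+\frac12\int_{(k-1)h}^{kh}\|f'\|_{V'}^2\,dt .
\end{equation}
In particular,
\begin{equation}\label{apriori}
\int_0^T\|\hat U_h'\|^2\,dt\le2K,
\end{equation}
and \eqref{dedi} then bounds $E(U^k)$ uniformly in $k$ and $h$.

Now let $\tau=nh$. We estimate the defects of the fine solution on the coarse
grid. Let $I=(lh,rh)$, with $r=l+n$, be a coarse cell. By the convexity of $\Psi$
and \eqref{dedi},
\[
j_\tau(U^l,U^r;f^l)\le\sum_{k=l+1}^r\Big[h(S^l-S^k)+\la f^k-f^l,b^k\ra\Big].
\]
By \eqref{smon}, $S^r\le S^k+\frac12\int_I\|f'\|_{V'}^2$ for $l<k\le r$. The
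terms containing $f$ add up to at most
$\int_I\|f'\|_{V'}\cdot\int_I\|\hat U_h'\|$. Consequently,
\[
j_\tau(U^l,U^r;f^l)\le\tau\Big(S^l-S^r+\int_I\|f'\|_{V'}^2\,dt
+\frac12\int_I\|\hat U_h'\|^2\,dt\Big).
\]
By \eqref{apriori}, the sum over all coarse cells is at most $3K\tau$. This holds
for every $n$, including $n=1$.

We apply Proposition \ref{Prop.key} cell by cell to $U_\tau$ and $U_h$, with
$F=G$ and starting from $m=0$. It produces a function of squared norm at most
$24K\tau$ which dominates $(U_\tau^k-\hat U_h(k\tau))^+$ for all $k$. Exchanging
the two solutions and adding the two majorants, we find $m\in V$ with
\begin{equation}\label{cauchy}
\max_k|U_\tau^k-\hat U_h(k\tau)|\le m,\qquad
\|m\|\le2\sqrt{24K\tau}\le10\sqrt{K\tau}.
\end{equation}

Fix $\tau$ and let $h=2^{-i}\tau$. By \eqref{cauchy}, applied to pairs of such
steps, and by \eqref{apriori}, the functions $\hat U_h$ converge in $C([0,T];H)$
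and weakly in $H^1(0,T;V)$ to some $u$ with values in $D(E)$. Given $t$, we sum
\eqref{dedi} up to the first node $t_h\ge t$:
\[
E(\hat U_h(t_h))+\mathcal D(\hat U_h;t)+\int_0^tS(\bar U_h,\bar f_h)\,ds
\le E(u_0)+\int_0^{t_h}\la\bar f_h,\hat U_h'\ra\,ds,
\]
where $\bar U_h=U^k$ and $\bar f_h=f^k$ on $((k-1)h,kh]$. The right-hand side
tends to $E(u_0)+\mathcal W(u;t)$. On the left we use the lower semicontinuity of
$E$, that of $\mathcal D$ under pointwise convergence in $H$, and Lemma
\ref{Lem.lsc} together with the Fatou lemma. Thus $u$ is a weak solution. It does
not depend on $\tau$, by Corollary \ref{Cor.uni}, and \eqref{error} follows from
\eqref{cauchy} by weak compactness in $V$.
\end{proof}

\begin{remark}
Estimate \eqref{error} is optimal up to the numerical constant. Let $A=1-\Delta$
with Neumann conditions, $\varphi=0$, $\psi=I_{[0,\infty)}$ and $u_0=0$. Let
$f=f(t)$ be the symmetric tent function of height $\sqrt\tau$ supported in
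$[0,\tau]$. Then $K=2|\Omega|$ and $U_\tau^k=0$ for all $k$, whereas
$u(t)=\max_{s\le t}f(s)$. Hence $\|m_\tau\|\ge\|u(\tau)\|_H=\sqrt{K\tau/2}$.
\end{remark}

We finally pass to general data. Let
$\Psi_\infty(z):=\sup_{h>0}h\Psi(z/h)=\lim_{h\to0}h\Psi(z/h)$. In case (A), an
initial jump is excluded by the condition
\begin{equation}\label{stable}
E(u_0)\le E(u_0+z)-\la f(0),z\ra+\Psi_\infty(z)\qquad\text{for all }z\in V .
\end{equation}
It is the usual stability of the initial state if $\psi$ is homogeneous of degree
one. It holds automatically if $\psi(x,r)/|r|\to\infty$ as $|r|\to\infty$ for
a.e.\ $x$.

\begin{theorem}[Well-posedness]\label{Th.ex}
Let $u_0\in D(E)$. In case (A) assume \eqref{stable}, and in case (B) assume that
$\psi(x,r)\ge c|r|^p-C$ with $c>0$. Then, in each of the three cases, problem
\eqref{eq} has exactly one weak solution.
\end{theorem}

\begin{proof}
Only existence remains to be shown.

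\emph{Case (A).} Let $y_h$ minimize $E(y)-\la f(0),y\ra+h\Psi((y-u_0)/h)$. By
Lemma \ref{Lem.disc}, $S(y_h,f(0))<\infty$. The minimum is at most
$E(u_0)-\la f(0),u_0\ra$, so $y_h$ is bounded in $V$. Since $h\Psi(\cdot/h)$
increases as $h$ decreases, any weak limit point $y$ of $y_h$ as $h\to0$
satisfies
\[
E(y)-\la f(0),y-u_0\ra+\Psi_\infty(y-u_0)\le E(u_0).
\]
By \eqref{stable} and strict convexity, $y=u_0$. It follows that
$E(y_h)\to E(u_0)$ and $y_h\to u_0$ in $V$.

Choose $f_n\in H^1(0,T;V')$ with $f_n(0)=f(0)$ and $f_n\to f$ in
$W^{1,1}(0,T;V')$. Let $u_n$ be the solution with data $(y_{1/n},f_n)$ given by
Theorem \ref{Th.euler}. By \eqref{edi}, $E(u_n(t))\le C+C\sup_s\|u_n(s)\|$, so
these energies are uniformly bounded. By \eqref{estA}, $u_n$ converges in
$C([0,T];H)$ to some $u$, which is then weakly continuous in $V$. Also
$\mathcal W(u_n;t)\to\mathcal W(u;t)$, and we pass to the limit in \eqref{edi} as
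in the previous proof.

\emph{Case (B).} Take $f_n\in C_c^\infty(Q)$ with $f_n\to f$ in $L^{p'}(Q)$ and
$f_n(t)\to f(t)$ in $L^{p'}$ for a.e.\ $t$. Construct $y_{1/n}$ and $u_n$ as
above, with $f_n(0)=0$ in place of $f(0)$. Since $\Psi=\infty$ outside $L^p$, the
two choices of $Z$ give the same slope. By the Riesz characterization of
$W^{1,p}$ through difference quotients on partitions,
$u_n-u_n(0)\in W^{1,p}(0,T;L^p)$ and
$c\|\Dt u_n\|_{L^p(Q)}^p\le\mathcal D(u_n;T)+C|Q|$. Thus $u_n$ is also a weak
solution in the sense of case (B), and \eqref{edi} bounds $E(u_n(t))$ and
$\|\Dt u_n\|_{L^p(Q)}$ uniformly. By \eqref{estB}, $u_n$ converges in
$C([0,T];H)$, while $\Dt u_n$ converges weakly in $L^p(Q)$. We conclude as
before.

\emph{Case (C).} Here $\psi\ge\frac\sigma2r^2$. For $y\in C([0,T];H)$, let
$\mathcal Ty$ be the solution of case (B) with $p=2$ and load $f+\lambda y$.
Estimate \eqref{estC} on $[0,t]$, used with $\lambda=0$, gives
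\[
\|\mathcal Ty_1(t)-\mathcal Ty_2(t)\|_H^2\le C\int_0^t\|y_1-y_2\|_H^2\,ds .
\]
So a power of $\mathcal T$ is a contraction, and the fixed point of $\mathcal T$
is the required solution.
\end{proof}

Since \eqref{estC} is a Lipschitz estimate for loads in $L^2(Q)$, it can be used
for coupled problems. As an illustration, consider the phase-field system
\begin{equation}\label{pf}
\Dt(\vartheta+u)-\Delta\vartheta=0,\qquad
\alpha(\Dt u)-\Delta u+\beta(u)-\lambda u\ni\vartheta
\end{equation}
with Neumann conditions. With the graphs \eqref{irr}, it is a model of
irreversible phase change with linearized energy balance (compare
\cite{BFL,LSS}).

\begin{coro}
Let $\psi$ be as in case (C), $V=H^1(\Omega)$, $\vartheta_0\in H$ and
$u_0\in D(E)$. Then there is exactly one pair $(\vartheta,u)$ with these initial
values such that $\vartheta\in L^2(0,T;V)\cap H^1(0,T;V')$ solves the first
equation of \eqref{pf} and $u$ is a weak solution of the second one, written with
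$A=1-\Delta$ and $\lambda+1$ in place of $\lambda$.
\end{coro}

\begin{proof}
Given $\zeta\in L^2(Q)$, let $u\in H^1(0,T;H)$ solve the inclusion with load
$\zeta$, and let $\vartheta$ solve the heat equation with this $u$. Denote by
tildes the differences corresponding to two loads. Integration in time gives
$\tilde\vartheta-\Delta\int_0^t\tilde\vartheta\,ds=-\tilde u$. Testing by
$\tilde\vartheta$ and using \eqref{estC}, we obtain
\[
\int_0^t\|\tilde\vartheta\|_H^2\,ds\le\int_0^t\|\tilde u\|_H^2\,ds
\le C\int_0^t\!\int_0^s\|\tilde\zeta\|_H^2\,dr\,ds .
\]
Hence the map $\zeta\mapsto\vartheta$ has a unique fixed point in $L^2(Q)$.
\end{proof}

\end{document}
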